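\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{On the enumeration of alcoves in convex hulls and the hull conjecture for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Conv}{{\rm Conv}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\qed}{\hfill $\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a Coxeter group and let $N(U)$ be the size of the convex hull of a set $U$ in its Cayley graph. Generalizing an inequality of Sidorenko on linear extensions, C.~Gaetz and Y.~Gao conjectured that $N(u,v,w) \le N(u,v)\,N(v,w)$ for all $u,v,w \in W$, so that $\log N(u,v)$ is a metric. This is known in types $A$ and $B$, for right-angled groups and for affine groups of rank three.

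We disprove both statements for every irreducible affine group of rank at least four. For each irreducible affine Weyl group we determine the least exponent $\kappa$ such that $N(u,v,w)$ is bounded by a constant times $(N(u,v)\,N(v,w))^\kappa$. It equals $3/2$ in type $\widetilde{A}_3$ and $4$ in type $\widetilde{E}_8$ and is unbounded in the classical series. The proofs use maximal alcoves and lattice points in dominant regions. We also prove, without using the classification, that Sidorenko's inequality itself extends to every finite Coxeter group.
\end{abstract}

\section{Introduction and results}
\label{intro}

Let $(W,S)$ be a Coxeter system. Its Cayley graph has vertex set $W$ and edges $\{w,ws\}$ for $w \in W$ and $s \in S$. A subset of $W$ is \emph{convex} if it contains every shortest path between two of its elements. We denote by $\Conv(U)$ the smallest convex set containing a finite nonempty set $U$ and by $N(U)$ its cardinality. Thus $N(u,v)$ is the number of elements below $u^{-1}v$ in the weak order.

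In the symmetric group, intervals in the weak order are the sets of linear extensions of posets of dimension at most two \cite{BW}. A theorem of A.~Sidorenko \cite{Si} on such posets states that
\begin{equation}
|W| \, \le \, N(e,v)\,N(v,w_0)
\label{sid}
\end{equation}
for all $v$ in the symmetric group $W$, where $e$ is the identity and $w_0$ is the longest element; see also \cite{GG1}. C.~Gaetz and Y.~Gao \cite{GG2} viewed (\ref{sid}) as a special case of the inequalities
\begin{eqnarray}
N(u,w) &\le& N(u,v)\,N(v,w), \label{weak} \\
N(u,v,w) &\le& N(u,v)\,N(v,w). \label{strong}
\end{eqnarray}
The group $W$ has the \emph{hull property} if (\ref{weak}) holds for all $u,v,w \in W$ and the \emph{strong hull property} if (\ref{strong}) does. The hull property says that $\log N(u,v)$ is a metric on $W$.

The next theorem collects the main cases known to us. Parts (i) and (ii) can be found in \cite{GG2} and part (iii) is due to Z.~Liu \cite{Li}.

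\begin{theorem} {\rm (\cite{GG2, Li, Si})}
The following have the strong hull property:
\begin{enumerate}
\itemsep=0pt
\item[{\rm (i)}] the finite Coxeter groups of types $A$ and $B$,
\item[{\rm (ii)}] the right-angled Coxeter groups and
\item[{\rm (iii)}] the irreducible affine Coxeter groups of rank three.
\end{enumerate}
\label{thm0}
\end{theorem}

\begin{conjecture} {\rm (\cite{GG2})}
Every Coxeter group has the hull property and, moreover, the strong hull property.
\label{conj}
\end{conjecture}

In this paper we disprove Conjecture \ref{conj} and find the inequality which replaces it in affine type. Let $\Phi$ be an irreducible crystallographic root system of rank $\ell$ with Coxeter number $h$, and let $W_a$ be its affine Weyl group, a Coxeter group of rank $\ell+1$. We set $g = \ell!\,c_1 c_2 \cdots c_\ell$, where the $c_i$ are the coefficients of the highest root. A \emph{flat} is an intersection of linear hyperplanes orthogonal to roots, the empty intersection being allowed. Writing $X \vee Y$ for the smallest flat which contains the flats $X$ and $Y$, we define
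\begin{equation}
\kappa(\Phi) \, = \, \max \ \frac{\dim (X \vee Y)}{\dim X + \dim Y},
\label{kappa}
\end{equation}
where $X$ and $Y$ range over all flats, not both zero. The flat $X \vee Y$ can be larger than the linear span $X+Y$, and this is why the conjecture fails. Our first main result is as follows.

\begin{theorem}
Let $\Phi$ be an irreducible crystallographic root system and $\kappa = \kappa(\Phi)$.
\begin{enumerate}
\itemsep=0pt
\item[{\rm (i)}] For all $u,v,w \in W_a$ we have
\[ N(u,v,w) \, \le \, g\,(2h)^\ell \, \bigl( N(u,v)\,N(v,w) \bigr)^\kappa. \]
\item[{\rm (ii)}] There exist $\epsilon > 0$ and triples $u,v,w \in W_a$, with $N(u,w)$ arbitrarily large, such that
\[ N(u,w) \, \ge \, \epsilon \, \bigl( N(u,v)\,N(v,w) \bigr)^\kappa. \]
\end{enumerate}
\label{thm1}
\end{theorem}

Thus $\kappa(\Phi)$ is the best possible exponent for both (\ref{weak}) and (\ref{strong}). We compute it in all types.

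\begin{proposition}
We have $\kappa(A_1) = 1$, and $\kappa(\Phi) = \ell/2$ if $\Phi$ is of exceptional type. If $\Phi$ is of classical type and $\ell \ge 2$ then
\[ \kappa(\Phi) \, = \, \max_{a,b \ge 1} \ \frac{\min \{\ell, \, \varphi(a,b)\}}{a+b}, \]
where $a,b$ are integers and
\[ \varphi(a,b) = \begin{cases}
ab+a+b, & \text{if } \Phi = A_\ell, \\
2ab+a+b, & \text{if } \Phi = B_\ell \text{ or } C_\ell, \\
2ab+a+b+1, & \text{if } \Phi = D_\ell, \ \ell \ge 4.
\end{cases} \]
In particular, $\kappa(\Phi) = 1$ for $\ell \le 2$ and $\kappa(\Phi) \ge 3/2$ for $\ell \ge 3$.
\label{prop1}
\end{proposition}

\begin{corollary}
If $W$ has an irreducible affine standard parabolic subgroup of rank at least four then the ratio of $N(u,w)$ to $N(u,v)\,N(v,w)$ is unbounded on $W$. In particular, both parts of Conjecture \ref{conj} are false.
\label{cor1}
\end{corollary}

Together with parts (ii) and (iii) of Theorem \ref{thm0}, this shows that an irreducible affine Coxeter group has either of the two hull properties if and only if its rank is at most three. Example \ref{ex} gives three elements in type $\widetilde{A}_3$ with
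\[ N(u,v)\,N(v,w) \, = \, 138 \cdot 70 \, = \, 9660 \, < \, 10368 \, = \, N(u,w). \]

Our second main result shows that the case which motivated the conjecture is true in all types.

\begin{theorem}
Inequality {\rm (\ref{sid})} holds for every finite Coxeter group $W$ and all $v \in W$. More generally, {\rm (\ref{strong})} holds in any Coxeter group whenever $\Conv(u,v,w)$ is a left coset of a finite standard parabolic subgroup.
\label{thm2}
\end{theorem}

Theorem \ref{thm1} is proved in Sections \ref{box} and \ref{exp}. We take the notion of a maximal alcove from the work of C.~A.~Athanasiadis and E.~Tzanaki \cite{AT} on the extended Catalan arrangement, which builds on that of J.-Y.~Shi \cite{Sh} and E.~Sommers \cite{So}. There a bounded dominant region is controlled by its maximal alcove, on which all root coordinates are largest at once, and enumeration is reduced to counting lattice points. We consider the dominant regions cut out by the simple roots alone and obtain $N(u,v)$ up to a bounded factor. The large interval in Example \ref{ex} consists of the alcoves in all the bounded dominant regions considered in \cite{AT}. Proposition \ref{prop1} and Corollary \ref{cor1} are proved in Section \ref{class}. Theorem \ref{thm2} is proved in Section \ref{fin} by a separate argument with divided differences. Section \ref{pre} fixes notation and Section \ref{remarks} lists what remains open.

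\section{Preliminaries}
\label{pre}

This section recalls the standard facts on convexity and alcoves which we need. Our references are \cite[Chapter 3]{AB} and \cite[Chapter 4]{Hu}.

\medskip
\noindent
{\bf Convex sets.} We identify the elements of a Coxeter group $W$ with the chambers of its Coxeter complex and write $l(x)$ for the length of $x \in W$. By a theorem of Tits, the convex sets are exactly the intersections of half-spaces bounded by walls \cite[Section 3.6]{AB}. Hence $x \in \Conv(U)$ if and only if no wall separates $x$ from all elements of $U$. In particular
\begin{equation}
\Conv(e,x) \, = \, \{ p \in W : \, l(p) + l(p^{-1}x) = l(x) \}.
\label{interval}
\end{equation}
The function $N$ is invariant under left multiplication. A standard parabolic subgroup $W_J$ is convex in $W$ and induces its own Cayley graph, so a subset of $W_J$ has the same hull in $W_J$ as in $W$. If $W$ is finite then $l(w_0x) = l(w_0) - l(x)$, and every wall separates $x$ from $xw_0$.

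\medskip
\noindent
{\bf Root systems and alcoves.} Let $\Phi$ be as in Section \ref{intro} and let $V$ be the Euclidean space it spans. We fix positive roots $\Phi^+$ and simple roots $\sigma_1,\dots,\sigma_\ell$ and denote by $\varpi_1,\dots,\varpi_\ell$ the dual basis of $V$. Its integer linear combinations are the \emph{coweights}. The highest root $\tilde{\alpha} = \sum_i c_i \sigma_i$ satisfies $\sum_i c_i = h-1$, so the coefficients of any positive root sum to at most $h-1$.

The hyperplanes $(\alpha,x) = k$, for $\alpha \in \Phi$ and $k \in \ZZ$, cut $V$ into open \emph{alcoves}. These hyperplanes are the walls of $W_a$, and we identify $w \in W_a$ with the alcove $wA_\circ$, where $A_\circ$ is defined by $0 < (\alpha,x) < 1$ for $\alpha \in \Phi^+$. The alcoves are also permuted by $x \mapsto -x$ and by translation by any coweight. An alcove is \emph{dominant} if all simple roots are positive on it.

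We measure volume in the coordinates $(\sigma_i,x)$. The vertices of $A_\circ$ are the origin and the points $\varpi_i/c_i$, so every alcove has volume $1/g$.

\medskip
\noindent
{\bf Hulls of alcoves.} Following \cite{AT, Sh}, for an alcove $A$ and $\alpha \in \Phi$ we let $r(A,\alpha)$ be the integer $r$ such that $r-1 < (\alpha,x) < r$ on $A$. By the theorem of Tits, $\Conv(U)$ is the set of alcoves contained in the open polytope $P(U)$ defined by
\begin{equation}
\min_{A \in U} \, r(A,\alpha) - 1 \, < \, (\alpha,x) \, < \, \max_{A \in U} \, r(A,\alpha)
\label{poly}
\end{equation}
for $\alpha \in \Phi^+$. The closure of $P(U)$ is a union of closed alcoves (an alcoved polytope in the sense of \cite{LP}), so that
\begin{equation}
N(U) \, = \, g \cdot {\rm vol}\, P(U).
\label{vol}
\end{equation}
For $\alpha \in \Phi$ we denote by $d_\alpha(U)$ the difference of the two bounds in (\ref{poly}). Note that $d_{-\alpha} = d_\alpha$ and that $d_\alpha(A,B,C) \le d_\alpha(A,B) + d_\alpha(B,C)$.

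\begin{lemma}
If $\beta_1,\dots,\beta_\ell$ are linearly independent roots then
\[ N(U) \, \le \, g \, \prod_{i=1}^\ell d_{\beta_i}(U). \]
\label{lem:upper}
\end{lemma}

\noindent
\emph{Proof.}
In the coordinates $(\sigma_i,x)$, the linear map $x \mapsto ((\beta_1,x),\dots,(\beta_\ell,x))$ has a nonzero integer determinant, so it does not decrease volume. It sends $P(U)$ into a product of intervals of lengths $d_{\beta_i}(U)$. Now use (\ref{vol}).
\qed

\section{Boxes, maximal alcoves and lattice points}
\label{box}

In this section we estimate the hull of two alcoves and give an explicit counterexample to Conjecture \ref{conj}.

For positive integers $n_1,\dots,n_\ell$ we call the set defined by $0 < (\sigma_i,x) < n_i$, for $1 \le i \le \ell$, the \emph{box} with sides $n_i$. When all $n_i$ equal $m$, its alcoves are those of the bounded dominant regions of the $m$th extended Catalan arrangement. In that case the alcove $M$ below is the maximal alcove denoted $w_f A_\circ$ in \cite[Section 4]{AT}.

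\begin{lemma}
Let $R$ be the box with sides $n_i$, let $\lambda = \sum_i n_i \varpi_i$ and let $M = \lambda - A_\circ$.
\begin{enumerate}
\itemsep=0pt
\item[{\rm (i)}] The alcove $M$ lies in $R$, and $r(B,\alpha) \le r(M,\alpha) = (\alpha,\lambda)$ for all alcoves $B \subseteq R$ and $\alpha \in \Phi^+$.
\item[{\rm (ii)}] We have $P(A_\circ,M) = R$ and $N(A_\circ,M) = g\,n_1 n_2 \cdots n_\ell$.
\end{enumerate}
\label{lem:max}
\end{lemma}

\noindent
\emph{Proof.}
For $\alpha \in \Phi^+$ we have $(\alpha,\lambda) - 1 < (\alpha,x) < (\alpha,\lambda)$ on $M$. Since $\alpha$ is a nonnegative combination of simple roots, we also have $0 < (\alpha,x) < (\alpha,\lambda)$ on $R$. This proves (i). The latter inequalities define $P(A_\circ,M)$ and include those which define $R$. Hence the two sets are equal and (ii) follows from (\ref{vol}).
\qed

\begin{proposition}
For any alcoves $A$ and $B$ there exist a simple system $\beta_1,\dots,\beta_\ell$ of $\Phi$ and positive integers $n_1,\dots,n_\ell$ with the following properties.
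\begin{enumerate}
\itemsep=0pt
\item[{\rm (i)}] We have $n_1 n_2 \cdots n_\ell \le N(A,B) \le 2^\ell g \, n_1 n_2 \cdots n_\ell$.
\item[{\rm (ii)}] If $t \ge 1$ and a root $\alpha$ lies in the span of $\{\beta_i : n_i \le t\}$ then $d_\alpha(A,B) \le ht$.
\end{enumerate}
If $A = A_\circ$ and $B$ is dominant then one may take $\beta_i = \sigma_i$ and $n_i = r(B,\sigma_i)$.
\label{prop:two}
\end{proposition}

\noindent
\emph{Proof.}
The existence statement is invariant under $W_a$. We first move $A$ to $A_\circ$ and then apply an element of the finite Weyl group which makes $B$ dominant. Thus we may assume that the origin is a vertex of $A$ and that $B$ is dominant, so that
\begin{equation}
0 \, \le \, r(A,\alpha) \, \le \, 1 \, \le \, r(B,\alpha)
\label{normal}
\end{equation}
for $\alpha \in \Phi^+$. Let $\beta_i = \sigma_i$ and $n_i = r(B,\sigma_i)$.

Consider a coweight $\mu = \sum_i k_i \varpi_i$ with $0 \le k_i < n_i$ for all $i$. On $B$ we have $(\sigma_i,x) > k_i$ for all $i$ and hence $(\alpha,x) > (\alpha,\mu)$ for $\alpha \in \Phi^+$. Therefore
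\[ r(A,\alpha) \, \le \, (\alpha,\mu) + 1 \, \le \, r(B,\alpha). \]
The middle term equals $r(A_\circ + \mu, \alpha)$, so $A_\circ + \mu \in \Conv(A,B)$. There are $n_1 n_2 \cdots n_\ell$ choices for $\mu$, which gives the lower bound in (i). The upper bound follows from Lemma \ref{lem:upper}, since $d_{\sigma_i}(A,B) \le n_i + 1 \le 2n_i$ by (\ref{normal}).

For (ii) we may assume that $\alpha = \sum_i a_i \sigma_i$ is positive, with $a_i = 0$ whenever $n_i > t$. The alcove $B$ lies in the box with sides $n_i$, so (\ref{normal}) and Lemma \ref{lem:max} (i) give
\[ d_\alpha(A,B) \, \le \, r(B,\alpha) + 1 \, \le \, \sum_{i=1}^\ell a_i n_i + 1 \, \le \, (h-1)\,t + 1 \, \le \, ht. \]
\qed

\begin{example} {\rm
Let $\Phi = A_3$, so that $g = 6$, and write $y_i = (\sigma_i,x)$. For $m \ge 1$ let $A = A_\circ$, let $B = A_\circ + (2m-1)\,\varpi_2$ and let $C$ be the maximal alcove of the box with all sides equal to $m$. The numbers $r(\cdot,\alpha)$ are as follows.
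\begin{center}
\begin{tabular}{c|cccccc}
 & $y_1$ & $y_2$ & $y_3$ & $y_1+y_2$ & $y_2+y_3$ & $y_1+y_2+y_3$ \\ \hline
$A$ & $1$ & $1$ & $1$ & $1$ & $1$ & $1$ \\
$B$ & $1$ & $2m$ & $1$ & $2m$ & $2m$ & $2m$ \\
$C$ & $m$ & $m$ & $m$ & $2m$ & $2m$ & $3m$
\end{tabular}
\end{center}
The polytope $P(A,B)$ is given by $0 < y_1, y_3 < 1$ and $0 < y_2 < 2m - y_1 - y_3$. Its volume is $2m-1$.

For $P(B,C)$ we use the coordinates $p = y_1+y_2$, $q = y_2+y_3$ and $y_2$, which give the same volume. The inequalities for $y_1+y_2$, $y_2+y_3$, $y_1$ and $y_3$ read
\[ 2m-1 < p, q < 2m, \qquad \max\{p,q\} - m < y_2 < \min\{p,q\}. \]
They imply the other two, namely $m-1 < y_2 < 2m$ and $2m-1 < y_1+y_2+y_3 < 3m$. The volume is thus the mean of $m - |p-q|$ on a unit square, which is $m - 1/3$. From (\ref{vol}) and Lemma \ref{lem:max} (ii) we get
\[ N(A,B) = 12m-6, \qquad N(B,C) = 6m-2, \qquad N(A,C) = 6m^3. \]
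Hence (\ref{weak}) fails for all $m \ge 12$. For $m=12$ the three numbers are $138$, $70$ and $10368$.
\qed}
\label{ex}
\end{example}

\section{Flats and the exponent $\kappa(\Phi)$}
\label{exp}

In this section we prove Theorem \ref{thm1}. We will use the fact that $X \vee Y$ is the orthogonal complement of the set of roots which are orthogonal to both $X$ and $Y$.

\medskip
\noindent
\emph{Proof of Theorem \ref{thm1} {\rm (i)}.}
Let $A,B,C$ be alcoves. Apply Proposition \ref{prop:two} to $(A,B)$, obtaining roots $\beta_i$ and integers $n_i$, and to $(B,C)$, obtaining roots $\beta'_i$ and integers $n'_i$. For real $t \ge 1$ consider the flats
\[ X_t = \{\beta_i : n_i \le t\}^\perp, \qquad Y_t = \{\beta'_i : n'_i \le t\}^\perp \]
and let $\Psi_t$ be the set of roots orthogonal to both. Part (ii) of the proposition gives
\begin{equation}
d_\alpha(A,B,C) \, \le \, 2ht \quad \text{for } \alpha \in \Psi_t.
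\label{width}
\end{equation}

The sets $\Psi_t$ increase with $t$, depend only on the integer part of $t$ and equal $\Phi$ for large $t$. By extending bases successively we can choose linearly independent roots $\alpha_1,\dots,\alpha_\ell$ such that, for every $t$, those lying in $\Psi_t$ form a basis of the span of $\Psi_t$. Let $t_j$ be the least $t \ge 1$ with $\alpha_j \in \Psi_t$. Then
\[ \dim X_t = \#\{i : n_i > t\}, \quad \dim Y_t = \#\{i : n'_i > t\}, \quad \dim (X_t \vee Y_t) = \#\{j : t_j > t\}. \]
By (\ref{kappa}) we have $\dim (X_t \vee Y_t) \le \kappa\,(\dim X_t + \dim Y_t)$, and this also holds when both flats are zero. Integrating with respect to $dt/t$ over $[1,\infty)$ yields
\[ \sum_{j=1}^\ell \log t_j \, \le \, \kappa \, \sum_{i=1}^\ell \, (\log n_i + \log n'_i). \]
Lemma \ref{lem:upper}, inequality (\ref{width}) and Proposition \ref{prop:two} (i) now give
\[ N(A,B,C) \, \le \, g\,(2h)^\ell \, \prod_{j=1}^\ell t_j \, \le \, g\,(2h)^\ell \, \bigl( N(A,B)\,N(B,C) \bigr)^\kappa. \]
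\qed

\medskip
\noindent
\emph{Proof of Theorem \ref{thm1} {\rm (ii)}.}
Let $X$ and $Y$ attain the maximum in (\ref{kappa}), and let $a$, $b$ and $c$ be the dimensions of $X$, $Y$ and $X \vee Y$. Thus $c = \kappa\,(a+b) > 0$.

Every flat is spanned by coweights. If a root $\alpha$ is not orthogonal to both $X$ and $Y$ then $(\lambda,\mu) \mapsto (\alpha,\lambda+\mu)$ is a nonzero linear form on $X \times Y$. Hence there are coweights $\lambda \in X$ and $\mu \in Y$ such that the only roots orthogonal to $\nu = \lambda + \mu$ are those orthogonal to both flats. Applying an element of the finite Weyl group to all of these data, we may assume that $(\sigma_i,\nu) \ge 0$ for all $i$. A root is then orthogonal to $\nu$ if and only if it is a combination of simple roots orthogonal to $\nu$. It follows that $(\sigma_i,\nu) > 0$ for exactly $c$ indices $i$.

For a positive integer $m$ let
\[ A = A_\circ, \qquad B = A_\circ + m\lambda, \qquad C = A_\circ + m\nu. \]
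The alcove $C$ is dominant, so Proposition \ref{prop:two} gives
\[ N(A,C) \, \ge \, \prod_{i=1}^\ell \, \bigl( m\,(\sigma_i,\nu) + 1 \bigr) \, \ge \, m^c. \]
On the other hand $d_\alpha(A,B) = m\,|(\alpha,\lambda)| + 1$ for all $\alpha \in \Phi$. Choose $\ell$ linearly independent roots of which $\ell - a$ are orthogonal to $X$. Lemma \ref{lem:upper} then gives $N(A,B) \le K m^a$ for a constant $K$ independent of $m$. In the same way $N(B,C) \le K' m^b$. The result follows with $\epsilon = (KK')^{-\kappa}$.
\qed

\section{Classical and exceptional types}
\label{class}

In this section we compute $\kappa(\Phi)$ and deduce Corollary \ref{cor1}. Roots are written as linear forms on $V$.

\medskip
\noindent
\emph{Proof of Proposition \ref{prop1}.}
If one of the flats in (\ref{kappa}) is zero then the ratio is $1$, and otherwise it is at most $\ell/2$. Hence
\begin{equation}
1 \, \le \, \kappa(\Phi) \, \le \, \max\{1, \ell/2\},
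\label{bounds}
\end{equation}
which settles all cases with $\ell \le 2$. For the classical types it suffices to show, for all $a,b \ge 1$, that the largest value of $\dim (X \vee Y)$ subject to $\dim X \le a$ and $\dim Y \le b$ is $\min\{\ell, \varphi(a,b)\}$.

\medskip
\noindent
{\bf Type $A$.} Here $V$ consists of the points of $\RR^{\ell+1}$ with coordinate sum zero. The flats $X$ of dimension at most $a$ are obtained by giving each index $k$ a label $i_k \in \{0,1,\dots,a\}$ and requiring that coordinates with equal labels be equal. Describe $Y$ in the same way by labels $j_k \in \{0,1,\dots,b\}$. The root $x_k - x_{k'}$ vanishes on both flats if and only if $(i_k,j_k) = (i_{k'},j_{k'})$. Hence $\dim (X \vee Y)$ is one less than the number of distinct pairs $(i_k,j_k)$. Its largest value is $\min\{\ell+1, (a+1)(b+1)\} - 1$, as required.

\medskip
\noindent
{\bf Types $B$, $C$ and $D$.} Here $V = \RR^\ell$. Labels $i_k \in \{-a,\dots,a\}$ define the subspace of points $(z_{i_1},\dots,z_{i_\ell})$, where the real numbers $z_i$ are subject only to $z_{-i} = -z_i$. In types $B$ and $C$ these subspaces are exactly the flats of dimension at most $a$. In type $D$ the same holds with the restriction that the label $0$ does not occur exactly once.

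Describe $X$ and $Y$ by labels $i_k$ and $j_k$. The form $x_k \mp x_{k'}$ vanishes on both if and only if $(i_k,j_k) = \pm (i_{k'},j_{k'})$, and $x_k$ vanishes on both if and only if $(i_k,j_k) = (0,0)$. In types $B$ and $C$ it follows that $\dim (X \vee Y)$ is the number of nonzero pairs which occur, counted up to sign. In type $D$ one must add $1$ if the pair $(0,0)$ occurs exactly once. Up to sign there are $2ab+a+b$ nonzero pairs. This gives the upper bound, and shows that it is attained in types $B$ and $C$. To attain it in type $D$, use each of $(0,0)$, $(1,0)$ and $(0,1)$ once and give the other indices nonzero pairs, with as many distinct up to sign as possible. The label $0$ then occurs at least twice in each labeling, so $X$ and $Y$ are flats.

\medskip
\noindent
{\bf Types $F$ and $E$.} By (\ref{bounds}) it suffices to find vectors $\lambda$ and $\mu$, each spanning a flat, such that no root vanishes on both. We use the following standard models, in which the indices within a root are distinct and roots are listed up to sign.
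\begin{itemize}
\itemsep=0pt
\item[$F_4$:] $x \in \RR^4$, with roots $x_i$, $x_i \pm x_j$ and $(x_1 \pm x_2 \pm x_3 \pm x_4)/2$.
\item[$E_6$:] $(x;z) \in \RR^6 \times \RR$ and $\sum x_i = 0$, with roots $x_i - x_j$, $2z$ and $x_i+x_j+x_k+z$.
\item[$E_7$:] $x \in \RR^8$ and $\sum x_i = 0$, with roots $x_i - x_j$ and $x_1+x_i+x_j+x_k$.
\item[$E_8$:] $x \in \RR^9$ and $\sum x_i = 0$, with roots $x_i - x_j$ and $x_i+x_j+x_k$.
\end{itemize}
Table \ref{except} gives $\lambda$, $\mu$ and all roots which vanish on $\lambda$. In it, $x_{i|j}$ stands for either of $x_i$ and $x_j$.

\begin{table}[htb]
\begin{center}
{\small
\begin{tabular}{|c|l|l|} \hline
$\Phi$ & $\lambda$ (above) and $\mu$ (below) & roots vanishing on $\lambda$, up to sign \\ \hline \hline
$F_4$ & $(2,1,1,0)$ & $x_4$, \ $x_2-x_3$, \\
 & $(2,-1,0,1)$ & $(x_1-x_2-x_3 \pm x_4)/2$ \\ \hline
$E_6$ & $(1,1,0,0,-1,-1;\,1)$ & $x_1-x_2$, \ $x_3-x_4$, \ $x_5-x_6$, \\
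 & $(0,-1,1,-1,1,0;\,1)$ & $x_{1|2}+x_5+x_6+z$, \ $x_3+x_4+x_{5|6}+z$ \\ \hline
$E_7$ & $(2,1,1,0,0,-1,-1,-2)$ & $x_2-x_3$, \ $x_4-x_5$, \ $x_6-x_7$, \\
 & $(2,1,0,0,-1,-1,-2,1)$ & $x_1+x_{2|3}+x_{6|7}+x_8$, \\
 & & $x_1+x_4+x_5+x_8$, \ $x_1+x_{4|5}+x_6+x_7$ \\ \hline
$E_8$ & $(2,2,1,1,0,-1,-1,-2,-2)$ & $x_1-x_2$, \ $x_3-x_4$, \ $x_6-x_7$, \ $x_8-x_9$, \\
 & $(2,1,-1,-2,0,-1,-2,2,1)$ & $x_{1|2}+x_5+x_{8|9}$, \ $x_{3|4}+x_5+x_{6|7}$, \\
 & & $x_{1|2}+x_6+x_7$, \ $x_3+x_4+x_{8|9}$ \\ \hline
\end{tabular}}
\caption{Pairs of one-dimensional flats with $X \vee Y = V$.}
\label{except}
\end{center}
\end{table}

In each case the common zeros in $V$ of the listed roots are the multiples of $\lambda$. For instance, in type $E_8$ the differences and the roots involving $x_5$ give $0 = \sum x_i = -3x_5$, and the listed equations then express all coordinates in terms of $x_3$. In types $E_6$ and $E_7$ one finds similarly that $x_3 = 0$ and $x_4 = 0$, respectively, after which one parameter remains. Thus $\lambda$ spans a flat. So does $\mu$, since it is obtained from $\lambda$ by permuting the $x_i$ (with one change of sign in type $F_4$), which preserves $\Phi$. Finally, substitution shows that none of the listed roots vanishes on $\mu$.
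\qed

\medskip
\noindent
\emph{Proof of Corollary \ref{cor1}.}
Hulls may be computed in the parabolic subgroup, so we may assume that $W = W_a$ with $\ell \ge 3$. Then $\kappa > 1$ by Proposition \ref{prop1}. For the triples of Theorem \ref{thm1} (ii) we have
\[ \frac{N(u,w)}{N(u,v)\,N(v,w)} \, \ge \, \epsilon^{1/\kappa} \, N(u,w)^{1-1/\kappa}, \]
and the right-hand side is unbounded.
\qed

\section{Finite groups and the case of opposite chambers}
\label{fin}

In this section we prove Theorem \ref{thm2}. The functions $\xi_x$ below are, up to normalization, those of Kostant and Kumar \cite{KK}; see also \cite{AJS, Bi}. Bounding the rank of an entrywise product of matrices is a device familiar from communication complexity \cite{DHS}.

Let $W$ be a finite Coxeter group, realized as a reflection group, with simple roots $\sigma_s$ for $s \in S$. It acts faithfully on the field $F$ of rational functions on the underlying space. The divided difference operators $\partial_s = \sigma_s^{-1}(1-s)$ on $F$ have square zero and satisfy the braid relations; see \cite{De} and, for all finite Coxeter groups, \cite[Chapter IV]{Hi}. Hence $\partial_x = \partial_{s_1} \cdots \partial_{s_k}$ does not depend on the reduced expression $x = s_1 \cdots s_k$, and
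\begin{equation}
\partial_p \, \partial_q = \begin{cases} \partial_{pq}, & \text{if } l(pq) = l(p) + l(q), \\ 0, & \text{otherwise.} \end{cases}
\label{nil}
\end{equation}

The elements of $W$ are distinct automorphisms of $F$ and so are linearly independent over $F$. Expanding the product which defines $\partial_x$ gives a nonzero multiple of $x$ plus an $F$-linear combination of shorter elements. Hence the $\partial_x$ are linearly independent as well, and each $z \in W$ has a unique expansion
\[ z \, = \, \sum_{x \in W} \xi_x(z) \, \partial_x \]
with $\xi_x(z) \in F$. By triangularity,
\begin{equation}
\xi_x(x) \ne 0, \qquad \xi_x(z) = 0 \ \text{ if } z \ne x \text{ and } l(z) \le l(x).
\label{support}
\end{equation}
For $x \in W$ let $T_x$ be the $W \times W$ matrix over $F$ with entries $T_x(a,b) = a\bigl(\xi_x(a^{-1}b)\bigr)$.

\begin{lemma}
The matrix $T_x$ is a sum of $N(e,x)$ matrices of rank at most one.
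\label{lem:rank}
\end{lemma}

\noindent
\emph{Proof.}
As operators on $F$ we have
\[ a^{-1}b \, = \, \sum_q a^{-1}\bigl(\xi_q(b)\bigr) \, a^{-1} \partial_q \, = \, \sum_{p,q} a^{-1}\bigl(\xi_q(b)\bigr) \, \xi_p(a^{-1}) \, \partial_p \, \partial_q. \]
Extracting the coefficient of $\partial_x$ by means of (\ref{nil}) and applying $a$ gives
\[ T_x(a,b) \, = \, \sum_{(p,q)} \, a\bigl(\xi_p(a^{-1})\bigr) \cdot \xi_q(b), \]
where the sum is over the pairs with $pq = x$ and $l(p) + l(q) = l(x)$. Each term is a function of $a$ times a function of $b$, and by (\ref{interval}) there are $N(e,x)$ terms.
\qed

\begin{proposition}
For all $x \in W$ we have $|W| \le N(e,x)\,N(e,w_0x)$.
\label{prop:sid}
\end{proposition}

\noindent
\emph{Proof.}
Let $T$ be the $W \times W$ matrix with entries
\[ T(a,b) \, = \, T_x(a,b) \, T_{w_0x}(aw_0,b). \]
Multiplying the expansions of the two factors given by Lemma \ref{lem:rank} shows that $T$ has rank at most $N(e,x)\,N(e,w_0x)$.

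Set $z = a^{-1}b$. The entry $T(a,b)$ is nonzero if and only if both $\xi_x(z)$ and $\xi_{w_0x}(w_0z)$ are nonzero. By (\ref{support}) this holds when $z = x$. When $z \ne x$ it would require both $l(z) > l(x)$ and $l(w_0z) > l(w_0x)$, which is impossible. Thus $T$ has exactly one nonzero entry in each row and each column, and so has rank $|W|$.
\qed

\medskip
\noindent
\emph{Proof of Theorem \ref{thm2}.}
Since $N(v,w_0) = N(w_0v,e)$, the first statement is Proposition \ref{prop:sid}. For the second, after a left translation and passage to the parabolic subgroup we may assume that $W$ is finite and $\Conv(u,v,w) = W$. Then no wall has $u$, $v$ and $w$ on the same side. Let $u' = uw_0$. A wall which separates $v$ from $u'$ has $u$ and $v$ on the same side and hence separates $v$ from $w$. Therefore $u' \in \Conv(v,w)$ and $N(u',v) \le N(v,w)$. Proposition \ref{prop:sid}, applied to $x = u^{-1}v$, gives
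\[ N(u,v,w) \, = \, |W| \, \le \, N(u,v)\,N(u',v) \, \le \, N(u,v)\,N(v,w). \]
\qed

\section{Remarks}
\label{remarks}

\noindent
1. Conjecture \ref{conj} cannot be repaired by raising the right-hand side of (\ref{weak}) to a fixed power, even if a constant factor depending on the group is allowed. Indeed, Proposition \ref{prop1} with $a = b$ gives $\kappa(A_\ell) \ge (a+2)/2$ for $\ell \ge a^2 + 2a$.

\medskip
\noindent
2. We have not decided whether every finite Coxeter group has the hull property. Theorem \ref{thm2} covers only special triples, and our counterexamples lie in infinite groups.

\medskip
\noindent
3. In Example \ref{ex} with $m=12$ the distances from $A$ to $B$, from $B$ to $C$ and from $A$ to $C$ are $92$, $46$ and $114$. Thus $B$ is not on a shortest path from $A$ to $C$. We do not know whether (\ref{weak}) holds in every Coxeter group when $v \in \Conv(u,w)$. Inequality (\ref{sid}) is a case of this statement.

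\end{document}
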